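\documentclass[aps,pra,onecolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{\bf One power query\\ for Grover's unsorted database search problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Grover's search problem with the power queries of Papageorgiou and Wo\'zniakowski. Their algorithm searches $N=2^n$ items with error $\delta$ using $O(n\log\delta^{-1})$ such queries. We show that one query is enough, and that it can succeed with certainty on $O(n)$ qubits. For constant error, one query of exponent $O(N^3)$ on $n+O(1)$ qubits suffices, and both bounds are optimal. For arbitrary exponents $p_1,\dots,p_T$, the best success probability is $\Theta(\min\{1,N^{-1}\sum_i p_i^{1/3}\})$. We also show that even a duality computer needs $\Omega(p^{1/3})$ evaluations of the potential to implement a power query of exponent $p$.
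\end{abstract}

\maketitle

\section{Introduction}

Finding one marked item among $N=2^n$ takes $\Theta(\sqrt N)$ ordinary quantum queries \cite{Grover,BBBV}. Shang \cite{Shang} reviewed two models in which far fewer queries are needed. One is Long's duality computer \cite{Long}, which searches with a single query by means of a nonunitary step. The other keeps quantum mechanics unchanged, but counts a controlled power of a Sturm--Liouville propagator as one query \cite{PW1}.

In the second model Papageorgiou and Wo\'zniakowski \cite{PW2} solved the search problem with $O(n\log\delta^{-1})$ power queries and $O(n)$ qubits. Their choice of parameters leads to exponents of order $N^8\log N$. To our knowledge this query bound has not been improved. They store the marked index in the smallest eigenvalue and then estimate that eigenvalue. Bessen \cite{Bessen} proved that estimating the eigenvalue to accuracy $\varepsilon$ takes $\Omega(\log\varepsilon^{-1})$ power queries, so this route requires $\Omega(n)$ of them. The cost of implementing a power query is left open in \cite{PW1,PW2,Bessen,Shang}.

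We avoid eigenvalue estimation by sending a superposition of many eigenvectors through the query. Our results are as follows.
\begin{enumerate}
\item One query of exponent $O(N^3)$ finds the marked item with any fixed error probability (Theorem~\ref{t:one}).
\item One query of exponent $O(N^9)$ finds it with certainty. One query also counts the marked items of an arbitrary database (Theorem~\ref{t:exact}).
\item Queries of exponents $p_1,\dots,p_T$ solve the problem with bounded error exactly when $\sum_i p_i^{1/3}$ is at least of order $N$ (Theorem~\ref{t:trade}). If potentials may be chosen in superposition, the query complexity with exponents at most $p$ is $\Theta(1+\sqrt N/p^{1/6})$ (Theorem~\ref{t:coh}).
\item A duality computer cannot implement power queries efficiently from black-box access to the potential (Theorem~\ref{t:dual}).
\end{enumerate}

Single-query algorithms are known for oracles that directly return a joint property of many items, such as a parity \cite{BV,TS,Grover1}. We borrow their idea of reading the answer from phases by a Fourier transform. Here the phases must be produced by one fixed kind of propagator, with a smooth potential that sees the database one item at a time. Our lower bounds combine the hybrid argument of \cite{BBBV} with a local smoothing estimate for this propagator.

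\section{The One-Query Algorithms on a Quantum Computer with Power Queries}

\subsection*{1. Introduction}

Let $Q$ be the set of $C^2$ functions $q:[0,1]\to[0,1]$ with $|q'|,|q''|\le1$. For an integer $K\ge2$ and $q\in Q$, define the $(K-1)\times(K-1)$ matrix
\[
M_q=K^2\,\mathrm{tridiag}(-1,2,-1)+\mathrm{diag}\big(q(j/K)\big)_{j=1}^{K-1}.
\]
As in \cite{PW1,PW2,Bessen}, a \emph{power query} of integer exponent $p\ge1$ is
\[
W_q^{(p)}=\ket0\bra0\otimes I+\ket1\bra1\otimes e^{ipM_q/2}.
\]

A database is a function $f:\{1,\dots,N\}\to\{0,1\}$, and $n=\lceil\log_2N\rceil$. We write $e_x$ for the database in which only $x$ is marked, and $0$ for the empty one. The search problem is to find $x$ when $f=e_x$. An \emph{encoding} is a family $q_f\in Q$ such that, for each fixed $t$, the value $q_f(t)$ depends on at most one entry of $f$. Thus evaluating the potential costs one look at the database. The search and satisfiability algorithms of \cite{PW2} use encodings of this kind.

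An algorithm may apply any operations that do not depend on $f$. Before each query it chooses $K$ and an encoding, possibly using earlier measurement results.

The matrix $M_0$ has eigenvectors and eigenvalues
\[
\phi_m(j)=\sqrt{2/K}\,\sin\frac{\pi mj}K,\qquad
\lambda_m=4K^2\sin^2\frac{\pi m}{2K},\qquad 1\le m\le K-1 .
\]
For $1\le m\le K-2$ we have
\[
\lambda_{m+1}-\lambda_m=4K^2\sin\frac{(2m+1)\pi}{2K}\sin\frac{\pi}{2K}\ge4K^2\cdot\frac3K\cdot\frac1K=12 .
\]
We use the Hilbert inequality of Montgomery and Vaughan \cite{MV}. It states that for real numbers $\lambda_m$ at mutual distance at least $\gamma$, the matrix $\Lambda$ with zero diagonal and other entries $1/(\lambda_m-\lambda_{m'})$ has norm at most $\pi/\gamma$. Expanding the square and integrating gives the companion estimate. In our case the two estimates read
\begin{equation}\label{e:MV}
\|\Lambda\|\le\frac{\pi}{12},\qquad
\int_0^{1/2}\Big|\sum_mc_me^{i\lambda_ms}\Big|^2ds\le\Big(\frac12+\frac\pi6\Big)\sum_m|c_m|^2 .
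\end{equation}

Let $b(u)=(1-u^2)^3$ for $|u|\le1$, and $b(u)=0$ otherwise. Then $b\in C^2$, $|b'|\le2$ and $|b''|\le6$. For real numbers $v_1,\dots,v_{K-1}$ with $|v_j|\le1/(24K^2)$, put
\begin{equation}\label{e:pot}
q(t)=\tfrac12+\sum_jv_j\,b(2Kt-2j).
\end{equation}
The bumps do not overlap, so $q\in Q$ and $q(j/K)=\frac12+v_j$. If each $v_j$ depends on at most one entry of $f$, then (\ref{e:pot}) is an encoding.

We follow the query by the inverse of the known operator $W^{(p)}_{1/2}$, and write
\[
U=\big(W_{1/2}^{(p)}\big)^{-1}W_q^{(p)} .
\]
Define $K$ orthonormal \emph{modes} by $\ket{\bar0}=\ket0\otimes\phi_1$ and $\ket{\bar m}=\ket1\otimes\phi_m$ for $1\le m<K$. The first lemma says that $U$ is nearly diagonal on them. Its proof uses the standard first-order (Schrieffer--Wolff) change of basis.

\begin{lemma}\label{l:diag}
Let $q$ be as in (\ref{e:pot}), $h=\max_j|v_j|$ and $\eta=K^{-1}\sum_j|v_j|$. Put
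\begin{equation}\label{e:theta}
\theta_m=\frac p{2K}\sum_jv_j\Big(1-\cos\frac{2\pi mj}K\Big),\qquad 0\le m<K .
\end{equation}
For every unit vector $\psi=\sum_m\alpha_m\ket{\bar m}$,
\[
\Big\|U\psi-\sum_m\alpha_me^{i\theta_m}\ket{\bar m}\Big\|\le\eta(2+ph).
\]
\end{lemma}

\begin{proof}
The mode $\ket{\bar0}$ is fixed by $U$, and $\theta_0=0$. Let $H=M_{1/2}$, $V=\mathrm{diag}(v_j)$ and $\tau=p/2$. Work in the basis $\phi_m$, and let $D$ be the diagonal part of $V$ in this basis. Then $\|D\|\le\|V\|=h$ and $\tau D_{mm}=\theta_m$. It suffices to bound $\|e^{i\tau(H+V)}-e^{i\tau(H+D)}\|$.

Let $\Phi_j=\mathrm{diag}(\phi_m(j))_m$ and $X=\sum_jv_j\Phi_j\Lambda\Phi_j$. Then $[H,X]=V-D$. By (\ref{e:MV}),
\[
\|X\|\le\sum_j|v_j|\cdot\frac2K\cdot\frac\pi{12}\le\eta .
\]
Moreover,
\[
(H+V)(I-X)-(I-X)(H+D)=XD-VX,
\]
which has norm at most $2h\eta$. Differentiate $e^{i(\tau-s)(H+V)}(I-X)e^{is(H+D)}$ in $s$ and integrate over $[0,\tau]$. This gives
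\[
\|e^{i\tau(H+V)}(I-X)-(I-X)e^{i\tau(H+D)}\|\le ph\eta .
\]
Removing the two occurrences of $X$ costs at most $2\eta$.
\end{proof}

\subsection*{2. Search with the optimal exponent}

By (\ref{e:theta}), a single bump modulates the phases of the modes at a frequency given by its position. We choose its height so that the unshifted Fourier component vanishes, as in the carrier null of frequency modulation. We choose the positions so that each significant remaining component identifies the bump.

\begin{theorem}\label{t:one}
There is an absolute constant $C$ with the following property. Let $N\ge1$ and $0<\delta\le\frac12$, and let $p$ be any integer with
\[
p\ge C\big(N^3\log^3(2/\delta)+1/\delta\big).
\]
Then one power query of exponent $p$ finds the marked item with probability at least $1-\delta$, using $n+O(\log\log(4/\delta))$ qubits. On the empty database the algorithm always answers ``none''.
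\end{theorem}

\begin{proof}
Let $A=2.404\ldots$ be the first positive zero of the Bessel function $J_0$. Put $L=\lceil\log_2(24/\sqrt\delta)\rceil$ and $B=2L+1$. Choose a prime $P$ with $\max(N,B)<P\le2\max(N,B)$, and let $K=BP$. For each item $x$, let $j_x\in\{1,\dots,K-1\}$ satisfy
\[
j_x\equiv1\pmod B,\qquad j_x\equiv x\pmod P .
\]
These positions are distinct. Set $v_{j_x}=2AKf(x)/p$, and set all other $v_j$ to zero.

We have $K=O(NL+L^2)$, $L^6=O(1/\delta)$ and $K/\sqrt\delta\le K^2+1/\delta$. So for large enough $C$,
\begin{equation}\label{e:p}
p\ge116K^3,\qquad p\ge58K/\sqrt\delta .
\end{equation}
The first inequality gives $|v_j|\le1/(24K^2)$, so (\ref{e:pot}) is an encoding.

For $s\in\Z_K$ let $\ket{F_s}=K^{-1/2}\sum_me^{2\pi ims/K}\ket{\bar m}$. The algorithm has three steps.
\begin{enumerate}
\item Prepare $\ket{F_0}$ and apply $U$.
\item Measure in a basis containing the vectors $\ket{F_s}$. Any other outcome counts as failure.
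\item Given $s$, let $l\in\{-L,\dots,L\}$ be its residue modulo $B$. If $l=0$, answer ``none''. Otherwise answer $l^{-1}s\bmod P$.
\end{enumerate}
On the empty database $U=I$, so $s=0$ and the answer is ``none''.

Now let $f=e_x$. Then $\theta_m=A-A\cos(2\pi mj_x/K)$. We use the classical facts \cite{DLMF}
\[
e^{-iA\cos u}=\sum_{l\in\Z}(-i)^lJ_l(A)e^{ilu},\qquad
|J_l(A)|\le\frac{(A/2)^{|l|}}{|l|!}.
\]
In Lemma~\ref{l:diag} we have $h=2AK/p$ and $\eta=h/K$. By (\ref{e:p}), the error there is
\[
\frac hK(2+2AK)\le6h\le\frac{29K}p\le\frac{\sqrt\delta}2 .
\]
Hence $U\ket{F_0}$ is within $\sqrt\delta/2$ of
\[
e^{iA}\sum_{l\in\Z}(-i)^lJ_l(A)\ket{F_{lj_x}} .
\]
The term $l=0$ vanishes. The terms with $|l|>L$ have total norm at most
\[
2\sum_{l>L}\frac{(A/2)^l}{l!}\le2^{-L}e^A\le\frac{\sqrt\delta}2 .
\]
So the state is within $\sqrt\delta$ of the span of the $\ket{F_{lj_x}}$ with $0<|l|\le L$. With probability at least $1-\delta$ the outcome is such an $s=lj_x$. In that case $s\equiv l\pmod B$ and $s\equiv lx\pmod P$. Since $l$ is invertible modulo $P$, the answer is $x$.

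The state space has dimension $2(K-1)\le4NB^2$, which gives the number of qubits.
\end{proof}

Apart from the query, this algorithm uses only a Fourier transform over $\Z_K$, the sine transform (a Fourier transform over $\Z_{2K}$ restricted to odd vectors), and the known phases $e^{-ip(\lambda_m+1/2)/2}$. With scratch qubits, these can be approximated by circuits of size polynomial in $n$, $\log p$ and $\log\delta^{-1}$ \cite{Kitaev}.

\subsection*{3. Search with certainty, and several marked items}

With more bumps per item, one query produces arbitrary phases that are linear in $f$.

\begin{lemma}\label{l:lin}
Let $a_{r,x}\in[-\pi,\pi]$ be given for $1\le r\le R$ and $1\le x\le N$. Put $K=N(2R+1)$ and let $p\ge151K^3$. There is an encoding such that, for every $f$, the restriction of $U$ to the span of the modes $\ket{\overline{Nr}}$ is within $46K^2/p$ in norm of the map
\[
\ket{\overline{Nr}}\mapsto\exp\Big(i\sum_xa_{r,x}f(x)\Big)\ket{\overline{Nr}} .
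\]
\end{lemma}

\begin{proof}
Let $d=2R+1$. For $j=(x-1)d+k$ with $1\le k<d$, put
\[
v_j=-\frac{4K}{pd}\,f(x)\sum_{r'=1}^Ra_{r',x}\cos\frac{2\pi r'k}d .
\]
Put $v_j=0$ when $d$ divides $j$. Then $\eta\le h\le2\pi K/p\le1/(24K^2)$.

For $m=Nr$ we have $\cos(2\pi mj/K)=\cos(2\pi rk/d)$. Since $1\le r,r'<d/2$,
\[
\sum_{k=1}^{d-1}\cos\frac{2\pi r'k}d\Big(1-\cos\frac{2\pi rk}d\Big)=
\begin{cases}-d/2,&r=r',\\0,&r\ne r'.\end{cases}
\]
Thus (\ref{e:theta}) gives $\theta_{Nr}=\sum_xa_{r,x}f(x)$. The error in Lemma~\ref{l:diag} is at most $(2\pi K/p)(2+2\pi K)\le46K^2/p$.
\end{proof}

\begin{theorem}\label{t:exact}
(a) Let $G$ be a finite abelian group, $g_1,\dots,g_N\in G$, and $0<\delta\le\frac12$. For every database $f$, one power query computes $\sum_xf(x)g_x$ with probability at least $1-\delta$ on $O(\log(N|G|))$ qubits. Any exponent $p\ge C(N|G|)^3/\sqrt\delta$ suffices, where $C$ is an absolute constant.

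(b) For $N\ge2$, one power query of exponent $O(N^9)$ solves the search problem with certainty on $5n+O(1)$ qubits.
\end{theorem}

\begin{proof}
(a) Apply Lemma~\ref{l:lin} with $R=|G|$. Label the $R$ modes as $\ket\chi$, by the characters $\chi$ of $G$, and choose $a_{\chi,x}$ so that $e^{ia_{\chi,x}}=\chi(g_x)$. Since $K\le3N|G|$, the uniform superposition of these modes is mapped to within $\sqrt\delta$ of
\[
|G|^{-1/2}\sum_\chi\chi(g)\ket\chi,\qquad g=\sum_xf(x)g_x .
\]
These vectors are orthonormal as $g$ ranges over $G$, so a measurement returns $g$.

(b) Choose a prime $P$ with $N<P\le2N$, and take $G=\Z_P^2$ and $g_x=(x,x^2)$. This is the usual Sidon set: the differences $g_y-g_x$ with $x\ne y$ are nonzero and all distinct. Indeed, such a difference determines $y-x$ and $y+x$, and $P$ is odd.

Use the encoding of part (a). Here $2N^3\le K\le9N^3$. With $p=151K^3$, the error in Lemma~\ref{l:lin} is $\varepsilon<1/(3K)\le1/(12N^2)$. Let $U_x$ be the operator $U$ for the database $e_x$, and put
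\[
\Gamma_\chi(x,y)=\bra\chi U_x^\dagger U_y\ket\chi .
\]
Then $|\Gamma_\chi(x,y)-\chi(g_y-g_x)|\le2\varepsilon$.

We claim that there are weights $w_\chi\ge0$ with sum $1$ such that
\begin{equation}\label{e:w}
\sum_\chi w_\chi\Gamma_\chi(x,y)=0\qquad\text{for all }x<y .
\end{equation}
Suppose not. Separating $0$ from the convex hull of the vectors $\Gamma_\chi$ gives complex numbers $z_{xy}$ with $\sum_{x<y}|z_{xy}|^2=1$ and
\[
\mathrm{Re}\sum_{x<y}z_{xy}\Gamma_\chi(x,y)>0\qquad\text{for every }\chi .
\]
Put $Y(\chi)=\mathrm{Re}\sum_{x<y}z_{xy}\chi(g_y-g_x)$. Since $\sum|z_{xy}|\le N$, we have $|Y|\le N$ and $Y>-2\varepsilon N$. For uniformly random $\chi$, the Sidon property and orthogonality of characters give $\mathbb EY=0$ and $\mathbb EY^2=\frac12$. A variable with mean zero that exceeds $-2\varepsilon N$ has $\mathbb E|Y|\le4\varepsilon N$. Therefore
\[
\tfrac12=\mathbb EY^2\le N\,\mathbb E|Y|\le4\varepsilon N^2<\tfrac13,
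\]
a contradiction. This proves the claim.

Prepare $\sum_\chi\sqrt{w_\chi}\,\ket\chi\otimes\ket\chi_{\rm anc}$ with an ancilla of dimension $R$, and apply $U$ to the first factor. By (\ref{e:w}), the $N$ possible output states are pairwise orthogonal. A projective measurement therefore identifies $x$ with certainty. The total dimension is $2(K-1)R=O(N^5)$.
\end{proof}

Part (a) also improves the counting and satisfiability bounds of \cite{PW2}. Taking $G=\Z_{N+1}$ and $g_x=1$ counts the marked items with one query, on $O(n)$ qubits. This decides satisfiability, for which \cite{PW2} uses $O(n\log\delta^{-1})$ queries.

One query also finds a marked item when their number $t\ge1$ is unknown. We use the isolation idea of \cite{VV}. For each $s=0,\dots,n$, draw $O(\log\delta^{-1})$ independent subsets $\mathcal S$, each containing every item independently with probability $2^{-s}$. When $t\le2^s<2t$, such a subset contains exactly one marked item with probability
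\[
t2^{-s}(1-2^{-s})^{t-1}\ge1/(2e).
\]
Take $G$ to be a power of $\Z_{N+1}$, and compute $\sum_{x\in\mathcal S}f(x)$ and $\sum_{x\in\mathcal S}xf(x)$ for all the subsets at once. If the first sum is $1$, the second is a marked item. This takes one query and $O(n^2\log\delta^{-1})$ qubits. The algorithm of \cite{PW2} takes $O(n^2(\log\delta^{-1}+\log n))$ queries and $O(n)$ qubits.

\subsection*{4. Complexity}

\noindent{\it (1) Qubit complexity.} A measurement on $k$ qubits identifies one of $N$ equally likely states with probability at most $2^k/N$. So a one-query algorithm with bounded error needs $n-O(1)$ qubits, and Theorem~\ref{t:one} attains this up to an additive constant.

\medskip\noindent{\it (2) Query complexity and exponents.} The next lemma says that a query of exponent $p$ is sensitive to only about $p^{1/3}$ items, whatever the encoding and the grid.

\begin{lemma}\label{l:sum}
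For any encoding, any $K$ and any $p$, the numbers $\Delta_x=\|W^{(p)}_{q_{e_x}}-W^{(p)}_{q_0}\|$ satisfy
\[
\sum_x\Delta_x\le3p^{1/3}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the particle spends little time at any one site.} We show that for $q\in Q$, every unit vector $\psi$ and every site $j$,
\begin{equation}\label{e:smooth}
\int_0^{1/2}\big|\bra je^{\pm isM_q}\ket\psi\big|^2ds\le\frac5K .
\end{equation}
Since $M_q$ is real, it is enough to treat the plus sign. For $q=0$, the estimate (\ref{e:MV}) and $\phi_m(j)^2\le2/K$ give the bound $2.05/K$. For general $q$, Duhamel's formula reads
\[
e^{isM_q}\psi=e^{isM_0}\psi+i\int_0^se^{i(s-u)M_0}(M_q-M_0)e^{iuM_q}\psi\,du .
\]
Here $\|M_q-M_0\|\le1$. By Minkowski's inequality, the $L^2[0,\frac12]$ norm of the $j$th coordinate is at most $(1+\frac12)\sqrt{2.05/K}$. This proves (\ref{e:smooth}).

\emph{Step 2: the query is Lipschitz in the averaged potential.} For $q,\tilde q\in Q$,
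\[
e^{iM_q/2}-e^{iM_{\tilde q}/2}=i\int_0^{1/2}e^{i(1/2-s)M_q}(M_q-M_{\tilde q})e^{isM_{\tilde q}}\,ds .
\]
Take a matrix element between unit vectors and expand the diagonal matrix $M_q-M_{\tilde q}$ over sites. Apply Cauchy--Schwarz in $s$ and (\ref{e:smooth}) to each term. Telescoping over the $p$ factors then gives
\begin{equation}\label{e:lip}
\|W_q^{(p)}-W_{\tilde q}^{(p)}\|\le\frac{5p}K\sum_j|q(j/K)-\tilde q(j/K)| .
\end{equation}

\emph{Step 3: a perturbation with small support is small.} Let $\rho_x=q_{e_x}-q_0$ and $E_x=\{t:\rho_x(t)\ne0\}$. By the definition of an encoding, the sets $E_x$ are disjoint. Let $\mu_x$ be the Lebesgue measure of $E_x$, and let $\nu_x$ be the number of grid points in $E_x$ divided by $K$. Then $\sum_x\mu_x\le1$ and $\sum_x\nu_x\le1$.

We claim that $|\rho_x|\le\mu_x^2$. This is clear if $\mu_x=1$. Otherwise let $t\in E_x$ and $\mu_x<\ell\le1$. An interval of length $\ell$ in $[0,1]$ containing $t$ contains two distinct zeros $t_1,t_2$ of $\rho_x$. Since $|\rho_x''|\le2$, the remainder formula for linear interpolation gives
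\[
|\rho_x(t)|\le|t-t_1||t-t_2|\le\ell^2 .
\]
Letting $\ell$ decrease to $\mu_x$ proves the claim.

Now (\ref{e:lip}) and the inequality of arithmetic and geometric means give
\[
\Delta_x\le\min\{2,\,5p\nu_x\mu_x^2\}\le(20p\,\nu_x\mu_x^2)^{1/3}\le p^{1/3}(\nu_x+2\mu_x).
\]
Summing over $x$ finishes the proof.
\end{proof}

Below, $C_0$ is an integer such that Theorem~\ref{t:one}, with $\delta=1/10$, searches any block of $N'$ items with any exponent $p\ge C_0N'^3$.

\begin{theorem}\label{t:trade}
Fix exponents $p_1,\dots,p_T$ with $T\ge1$, and put $S=\sum_ip_i^{1/3}$. The best worst-case success probability of a search algorithm with these exponents is
\[
\Theta\big(\min\{1,S/N\}\big).
\]
More precisely, it is at most $(1+3S)/N$, and it is at least $\frac9{10}\min\{1,(cS-1)/N\}$ for an absolute constant $c>0$.
\end{theorem}

\begin{proof}
For the upper bound, fix $x$. In experiment $i$, answer the first $i$ queries with the empty database and the others with $e_x$. Experiments $i-1$ and $i$ differ only in query $i$. Up to that query, both run as on the empty database. Their output distributions therefore differ in total variation by at most $\mathbb E\Delta_x^{(i)}$. Here $\Delta_x^{(i)}$ refers to the encoding chosen for query $i$, and the expectation is over the measurement record on the empty database. That record does not depend on $x$. By Lemma~\ref{l:sum},
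\[
\sum_x\Pr_{e_x}[\text{output }x]\le\sum_x\Pr_0[\text{output }x]+\sum_i\mathbb E\sum_x\Delta_x^{(i)}\le1+3S .
\]

For the lower bound, permute the items at random and assign disjoint blocks to the queries, using separate registers. A query with $p_i\ge C_0$ searches a block of $\lfloor(p_i/C_0)^{1/3}\rfloor$ items by Theorem~\ref{t:one}. Collect the other queries into groups of $C_0$, discarding fewer than $C_0$ of them. The queries of one group, applied with the same potential, act as one query of exponent at least $C_0$. So each group can search one item.

With $c=1/(2C_0^{4/3})$, the blocks cover at least $\min\{N,cS-1\}$ items. Empty blocks always answer ``none'', and a block containing the marked item finds it with probability at least $9/10$. This gives the stated lower bound. When $cS<2$, a random guess already succeeds with probability $1/N=\Omega(S/N)$.
\end{proof}

In particular, a single query with bounded error needs exponent $\Omega(N^3)$, so Theorem~\ref{t:one} is optimal. With exponents at most $p$, the query complexity is $\Theta(1+N/p^{1/3})$. Success grows only linearly with $S$, so Grover's quadratic gain is absent.

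\medskip\noindent{\it (3) Potentials in superposition.} The quadratic gain returns in a stronger model. Allow a query of the form $\sum_a\ket a\bra a\otimes W^{(p_a)}_{q^a_f}$, where each $q^a$ is an encoding.

\begin{theorem}\label{t:coh}
In this model, with all exponents at most $p$ and $N\ge2$, search with success probability $2/3$ has query complexity $\Theta(1+\sqrt N/p^{1/6})$.
\end{theorem}

\begin{proof}
For the lower bound, at least one query is needed because $1/N<2/3$. Defer all measurements. Let $\pi_{i,a}$ be the weight of $\ket a$ just before query $i$ on the empty database. Let $\Delta^{(i)}_{x,a}$ be the quantity of Lemma~\ref{l:sum} for that branch. The final states satisfy
\[
\|\psi_{e_x}-\psi_0\|\le\sum_{i=1}^T\Big(\sum_a\pi_{i,a}\big(\Delta^{(i)}_{x,a}\big)^2\Big)^{1/2}.
\]
Lemma~\ref{l:sum} and $\Delta\le2$ give $\sum_x(\Delta^{(i)}_{x,a})^2\le6p^{1/3}$. By Cauchy--Schwarz,
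\[
\tfrac23N-1\le\sum_x\|\psi_{e_x}-\psi_0\|\le T\sqrt{6N}\,p^{1/6}.
\]

For the upper bound, we first note that inverse queries are available. Let $Z=\mathrm{diag}((-1)^j)$. Then $ZM_qZ+M_{1-q}=(4K^2+1)I$, so
\[
e^{-ipM_q/2}=e^{-ip(4K^2+1)/2}\,Z\,e^{ipM_{1-q}/2}\,Z .
\]
If $q_f$ is an encoding, so is $1-q_f$.

Divide the items into blocks of size $\max\{1,\lfloor(p/C_0)^{1/3}\rfloor\}$, padding with unmarked items. By Theorem~\ref{t:one}, at most $C_0$ queries test a block for the marked item with error at most $1/10$. These tests and their inverses can be run in superposition over the blocks.

H{\o}yer, Mosca and de Wolf \cite{HMW} showed that, given $k$ such bounded-error tests, $O(\sqrt k)$ calls find a positive one with any fixed probability below $1$. Here $k=O(1+N/p^{1/3})$. A last run of Theorem~\ref{t:one} locates the item inside its block.
\end{proof}

\section{Power Queries on a Duality Computer}

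\subsection*{1. Introduction}

A duality computer \cite{Long} splits its state into paths, applies gates on each path, and recombines the paths. Since it searches with one query, one might hope that it could also supply power queries cheaply. We show that it cannot.

We use a generous version of the model. An \emph{evaluation} of $q$ is an operator $\sum_t\ket t\bra t\otimes O(q(t))$ over finitely many points $t$, where the unitary $O(q(t))$ depends only on the value $q(t)$. The output vector is a linear combination of paths. Each path is a product of at most $T$ evaluations and of arbitrary linear maps independent of $q$. The output must be nonzero, and it is normalized free of charge.

We say that the computer \emph{implements} $W^{(p)}_q$ if, for every $q\in Q$ and every input state, the normalized output is within $1/10$ of the correct output tensored with some ancilla state. Ordinary quantum circuits are a special case.

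\subsection*{2. Complexity}

\begin{theorem}\label{t:dual}
For every sufficiently large $p$ there is a grid size $K=\Theta(p^{1/3})$ for which implementing $W_q^{(p)}$ on a duality computer requires $T=\Omega(p^{1/3})$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:exact}(a) with $G=\Z_2$, $g_x=1$ and $\delta=1/100$. One query of exponent $p$ then computes the parity of $N=\Theta(p^{1/3})$ bits, with $K=5N$. Replace this query by its implementation. The final state is within $1/5$ of one that gives the parity with certainty. So the correct answer has probability greater than $1/2$.

We finish with the polynomial argument for postselection \cite{MdW}. Each $q_f(t)$ depends on at most one bit, so the matrix entries of an evaluation are affine in $f$. The unnormalized final amplitudes are therefore polynomials of degree at most $T$.

Let $\Pi(f)$ be the total squared amplitude of the answer ``even'' minus that of all other outcomes. This is a real polynomial of degree at most $2T$, and $(-1)^{\sum_xf(x)}\Pi(f)>0$ for every $f$. Every polynomial of degree less than $N$ is orthogonal to $(-1)^{\sum_xf(x)}$ on $\{0,1\}^N$. Hence $2T\ge N$.
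\end{proof}

Both models thus solve the search problem with one query and with certainty. For parity, one power query suffices with bounded error, while a duality computer needs at least $N/2$ queries. Theorem~\ref{t:dual} also rules out an implementation of size polylogarithmic in $K$ when the potential is a black box. For ordinary circuits this was to be expected from the $\Omega(\varepsilon^{-1/3})$ bit-query bound for the eigenvalue problem in \cite{PW1}. Here it holds even with free normalization.

\subsection*{3. Difficulties}

Our algorithms reduce the number of queries, and do not give fast physical search. An exponent of order $N^3$ means an evolution time of that order, and Theorem~\ref{t:trade} shows that one query cannot do with less. The lower bounds concern black boxes, so they say nothing about a potential given by an explicit circuit.

Two quantitative questions remain open. The least exponent for one-query search with certainty lies between $\Omega(N^3)$ and $O(N^9)$, and we do not know the best dependence on $\delta$ in Theorem~\ref{t:one}. Also, Theorem~\ref{t:exact} bounds only queries, exponents and qubits. We do not claim efficient circuits for its other steps.

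\section{Conclusion}

We reduced the number of power queries for Grover's search problem from $O(n\log\delta^{-1})$ to one, and removed the error altogether. For bounded error we found the optimal exponent, $\Theta(N^3)$, and the optimal trade-off for every sequence of exponents. The same scale $p^{1/3}$ measures how many items a power query can search and bounds from below the cost of implementing it, even on a duality computer.

\begin{thebibliography}{99}
\bibitem{Grover} L. K. Grover, in Proc. 28th ACM STOC, 212 (1996).
\bibitem{BBBV} C. H. Bennett, E. Bernstein, G. Brassard and U. Vazirani, SIAM J. Comput. {\bf 26}, 1510 (1997).
\bibitem{Shang} B. Shang, A summary on two new algorithms for Grover's unsorted database search problem, quant-ph/0603210.
\bibitem{Long} G. L. Long, The general quantum interference principle and the duality computer, quant-ph/0512120.
\bibitem{PW1} A. Papageorgiou and H. Wo\'zniakowski, Classical and quantum complexity of the Sturm--Liouville eigenvalue problem, quant-ph/0502054.
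\bibitem{PW2} A. Papageorgiou and H. Wo\'zniakowski, The Sturm--Liouville eigenvalue problem and NP-complete problems in the quantum setting with queries, quant-ph/0504194.
\bibitem{Bessen} A. J. Bessen, A lower bound for the Sturm--Liouville eigenvalue problem on a quantum computer, quant-ph/0512109.
\bibitem{BV} E. Bernstein and U. Vazirani, SIAM J. Comput. {\bf 26}, 1411 (1997).
\bibitem{TS} B. M. Terhal and J. A. Smolin, Single quantum querying of a database, quant-ph/9705041.
\bibitem{Grover1} L. K. Grover, Quantum computers can search arbitrarily large databases by a single query, quant-ph/9706005.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, J. London Math. Soc. (2) {\bf 8}, 73 (1974).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sections 10.12 and 10.14.
\bibitem{Kitaev} A. Yu. Kitaev, Quantum measurements and the Abelian stabilizer problem, quant-ph/9511026.
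\bibitem{VV} L. G. Valiant and V. V. Vazirani, Theoret. Comput. Sci. {\bf 47}, 85 (1986).
\bibitem{HMW} P. H{\o}yer, M. Mosca and R. de Wolf, Quantum search on bounded-error inputs, quant-ph/0304052.
\bibitem{MdW} U. Mahadev and R. de Wolf, Rational approximations and quantum algorithms with postselection, Quantum Inf. Comput. {\bf 15}, 295 (2015).
\end{thebibliography}

\end{document}
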